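# Exactly unitary amplitude for the γp → γπN reactions and the magnetic dipole moment of the Δ⁺(1232) at its pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radiative pion photoproduction in the Δ(1232) region is treated without a soft-photon approximation for the πN rescattering. We derive a closed expression for the amplitude, with the πN phase shifts and photoproduction multipoles as input. It obeys elastic unitarity at every energy of the emitted photon, is gauge invariant for both photons, and satisfies Low's theorem at leading and subleading order. We then express the complex magnetic moment of the Δ at its pole, to all orders in the strong interaction, through one real function and explicit kinematic terms. The known one-loop absorptive parts are recovered as a limit. Unitarity separates this function exactly from the Compton-like background, and we calculate its contribution to the circular beam asymmetry.

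## I. INTRODUCTION

The Δ(1232) decays too quickly to precess in a laboratory field. Its magnetic dipole moment (MDM) must therefore be inferred from the photons it emits between formation and decay. For the Δ⁺ the relevant reaction is γp → γπ⁰p. A first measurement gave a value whose largest error was theoretical [1]. The much more precise Crystal Ball data were then not reproduced well enough by the available calculations to allow an extraction [2].

Chiang, Vanderhaeghen, Yang and Drechsel [3] added πN rescattering to a tree-level model. Their rescattering term is the eikonal factor times a nonradiative amplitude at the total energy. This secures the leading soft-photon theorem. It does not impose the subleading theorem, or unitarity at finite photon energy. Chiral effective field theory was applied by Pascalutsa and Vanderhaeghen [4], who computed the absorptive part of the γΔΔ vertex at one loop, and later in Ref. [5]. There unitarity is imposed perturbatively, and the nonradiative amplitude is only as accurate as the expansion.

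For πN bremsstrahlung, two-energy amplitudes go back to Feshbach and Yennie [6,7], and unitary isobar and $K$-matrix models were built in Refs. [8,9]. The form factors of a resonance are defined by a double-pole residue [10–12]. All-order representations of the amplitudes with one and two currents were obtained by Briceño, Jackura, Ortega-Gama and Sherman [12,13]. These hold for spinless hadrons, and gauge invariance remains a constraint on their undetermined functions.

Our aim is to solve the unitarity and gauge constraints together, with spin and both charge channels, and to connect the solution to the MDM at the pole.

Section II fixes the conventions, and Sec. III gives the unitarity relations. In Sec. IV we construct the amplitude, Eq. (12). In Sec. V we derive the formulas for the MDM, Eqs. (17) and (20), and show how to separate it from the background. Section VI contains our conclusions. The angular integrals are worked out in the Appendix.

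## II. KINEMATICS AND CONVENTIONS

We consider $\gamma(k)+p(p)\to\gamma(k')+\pi(p_\pi)+N(p')$ in the c.m. frame. The total energy is $W$, and the final πN pair has invariant mass $W'$. The emitted photon has energy $\omega=(W^2-W'^2)/2W$, direction $\mathbf n$ and real polarization vector $\varepsilon$. A prime on a two-body amplitude or phase means that it is taken at $W'$.

For a πN pair of mass $W$, with nucleon mass $M$, we write

$$E=\frac{W^2+M^2-m_\pi^2}{2W},\quad E_\pi=W-E,\quad q=\sqrt{E^2-M^2},\quad \mathcal N^2=\frac{q^3(E+M)}{W}. \tag{1}$$

Charges and magnetic moments are in units of $e$, so that $\mu_N=1/2M$.

We use $S=1+2iT$ and absorb the two-body phase space into the states. The elastic amplitude in the πN wave $\alpha$ is then $t_\alpha=e^{i\delta_\alpha}\sin\delta_\alpha$. The amplitudes for γN → πN, πN → γπN and γN → γπN are called $t_{\gamma\pi}$, $t_{\pi,\gamma\pi}$ and $t_{\gamma,\gamma\pi}$.

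We work to lowest order in $e$, assume parity, time reversal and strong isospin symmetry, and omit ππN intermediate states. These are the conditions of Watson's theorem [14]. The last one is exact below the two-pion threshold and is the usual elastic approximation above it. The word "exact" always refers to this setting.

## III. UNITARITY RELATIONS AT FINITE PHOTON ENERGY

We describe a γπN state as a photon recoiling against a πN pair in the wave $\beta$. In the Jacob–Wick basis [15], time reversal makes $S$ symmetric. At $e=0$, its blocks on γN, πN and γπN are $S_0=\mathrm{diag}(1,e^{2i\delta},e^{2i\delta'})$.

A free hadron cannot emit a real photon, so there are no disconnected terms of order $e$. The operator $S_0^{-1/2}SS_0^{-1/2}$ is unitary and symmetric, and it differs from unity at order $e$. It therefore equals $e^{2iN}$ with $N$ real and symmetric.

Let $m$, $w$ and $a$ be the blocks of $N$ for γN → πN, πN → γπN and γN → γπN. They are of order $e$, $e$ and $e^2$. From $e^{2iN}=1+2i(N+iN^2)+\dots$ we obtain

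$$t_{\gamma\pi}=e^{i\delta}m,\qquad t_{\pi,\gamma\pi}=e^{i\delta'}\,w\,e^{i\delta},\qquad t_{\gamma,\gamma\pi}=e^{i\delta'}\,(a+i\,w\,m), \tag{2}$$

where $wm$ contains a sum over πN waves at the energy $W$. Conversely, any real $m$, $w$ and $a$ give a unitary $S$ to this order.

The first relation is Watson's theorem. The last shows that, once the final phase is removed, the imaginary part of radiative photoproduction is fixed by πN bremsstrahlung. For spinless particles this is contained in Ref. [13].

## IV. UNITARY AMPLITUDE FOR THE γp → γπN REACTIONS

### A. Low's theorem as a commutator

Let $V$ be a Lorentz-invariant function of on-shell momenta $p_i$ and of the wave functions of the external legs. The momenta need not be conserved. We define

$$\mathcal LV=e\sum_i\frac{\eta_ie_i\,p_i\cdot\varepsilon-e_iD_i+\kappa_iA_i}{p_i\cdot k'}\,V, \tag{3}$$

with $\eta_i=+1$ for outgoing and $-1$ for incoming legs. Here $D_i$ is an infinitesimal Lorentz transformation of all vectors $l$ and spinors attached to leg $i$, including its momentum:

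$$Dl^\mu=\varepsilon^\mu\,k'\!\cdot l-k'^\mu\,\varepsilon\cdot l,\qquad Du=\tfrac12\not\!\varepsilon\not\!k'u,\qquad D\bar u=-\tfrac12\bar u\not\!\varepsilon\not\!k'. \tag{4}$$

The anomalous moment $\kappa_i$ of a nucleon enters through $Au=-\frac12\Lambda_+\not\!\varepsilon\not\!k'u$ and $A\bar u=\frac12\bar u\not\!\varepsilon\not\!k'\Lambda_+$, where $\Lambda_+=(\not\!p+M)/2M$. Charge conservation makes $\mathcal LV$ gauge invariant for every $k'$.

Low's theorem [16], written with Lorentz generators as in Ref. [17], states that the radiative amplitude is $\mathcal LV+O(\omega)$, where $V$ is any smooth extension of the nonradiative amplitude.

Two observations turn this into an operator statement. First, put $Q=\sum_i\eta_ip_i$. Equation (4) and charge conservation give

$$-\sum_i\frac{e_iD_i}{p_i\cdot k'}\,\delta^4(Q)=\sum_i\eta_ie_i\frac{p_i\cdot\varepsilon}{p_i\cdot k'}\;k'\!\cdot\partial\,\delta^4(Q).$$

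The right-hand side is the eikonal factor times the first Taylor term of $\delta^4(Q+k')$. Hence, as in Ref. [18],

$$\delta^4(Q+k')\,\mathcal LV=\mathcal L\,[\delta^4(Q)V]+O(\omega) \tag{5}$$

between smooth wave packets.

Second, let $G$ generate the transformation (4) on one-particle states. It leaves $k'$ fixed and thus commutes with $p\cdot k'$. On the kernel of an operator $X$, $D_i$ acts as $XG$ for an incoming leg and as $-GX$ for an outgoing one. Therefore $\mathcal L$ is the commutator with the one-body operator

$$\mathcal S=e\sum_i\frac{e_i\,p_i\cdot\varepsilon+e_iG_i+\kappa_i\,\bar u\not\!\varepsilon\not\!k'u/4M}{p_i\cdot k'}.$$

If $T$ acts on γN ⊕ πN and $T_{\rm rad}$ is the amplitude with one more emitted photon, Low's theorem reads

$$T_{\rm rad}=[\mathcal S,T]+O(\omega). \tag{6}$$

Now introduce the real $K$-matrix by $1+iT=(1-iK)^{-1}$. Expanding this relation to first order in the emitted photon, and separately commuting it with $\mathcal S$, gives

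$$T_{\rm rad}=(1+iT)K_{\rm rad}(1+iT),\qquad[\mathcal S,T]=(1+iT)[\mathcal S,K](1+iT). \tag{7}$$

Thus $T$ obeys Low's theorem, at both orders, if and only if $K$ does.

### B. Construction

The choice $K_{\rm rad}=\mathcal LK$ fails in the Δ region. Since $K$ has a pole where $\delta_{33}=90^\circ$, its derivatives would put poles into $T_{\rm rad}$ at physical energies. We avoid this by applying $\mathcal L$ to vertices only. The idea is the separation into production and decay radiation familiar from unstable particles [19], used here for each partial wave at arbitrary mass.

To every πN wave $\alpha$ we assign an auxiliary particle $R_\alpha$ with the same quantum numbers and with variable mass. For spin $n+\frac12$ it has a Rarita–Schwinger wave function $\psi_{\mu_1\dots\mu_n}$. Its decay and photoexcitation vertices are

$$V_\alpha\propto\bar u\,\Gamma\,p_\pi^{\mu_1}\cdots p_\pi^{\mu_n}\psi_{\mu_1\dots\mu_n},\qquad U_{\alpha\nu}\propto\bar\psi^{\mu_1\dots\mu_n}k_{\mu_2}\cdots k_{\mu_n}F_{\mu_1\rho}\,\{\gamma^\rho,p^\rho\}\,\Gamma u. \tag{8}$$

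Here $F$ is the field strength of the incident photon, and $\Gamma$ is $1$ or $\gamma_5$ as parity requires. The two alternatives in braces span the two multipoles $\nu$. For $n=0$ there is the single vertex $\bar\psi\sigma^{\mu\rho}F_{\mu\rho}\Gamma u$. Phases and mass-dependent factors are chosen such that $V_\alpha$ and $U_{\alpha\nu}$ are unit vectors in the partial-wave basis. These factors are inert under $\mathcal L$.

Let $v$ be the Born amplitude for γN → πN, and $v_{\rm rad}$ the tree amplitude for γN → γπN from the same Lagrangian without the Δ [3]. Both are real and gauge invariant, and as tree amplitudes they are related by Low's theorem.

As input we take any smooth phase shifts and any multipoles obeying Watson's theorem, with $\delta_\alpha=0$ and $m=v$ above some arbitrarily high spin. Then

$$K_{\pi\pi}=\sum V_\alpha\tan\delta_\alpha V_\alpha^\dagger,\qquad K_{\gamma\pi}=v+\sum V_\alpha d_{\alpha\nu}U_{\alpha\nu},\qquad d_{\alpha\nu}=\frac{m_{\alpha\nu}}{\cos\delta_\alpha}-v_{\alpha\nu}. \tag{9}$$

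We define the radiative $K$-matrices by

$$\begin{aligned}K_{\pi,\gamma\pi}&=\sum\big[(\mathcal LV_\alpha)\tan\delta_\alpha(W)\,V_\alpha^\dagger+V_\alpha\tan\delta_\alpha(W')\,(\mathcal LV^\dagger_\alpha)\big],\\ K_{\gamma,\gamma\pi}&=v_{\rm rad}+\sum\big[(\mathcal LV_\alpha)\,d_{\alpha\nu}(W)\,U_{\alpha\nu}+V_\alpha\,d_{\alpha\nu}(W')\,(\mathcal LU_{\alpha\nu})\big].\end{aligned} \tag{10}$$

The auxiliary particle has mass $W$ in the first term of each bracket and $W'$ in the second. It radiates according to Eq. (3) with $\kappa_i=0$.

Let $B$ be the matrix of $\mathcal LV_\alpha$ projected on the final πN waves, and $\tilde B$ that of $\mathcal LV^\dagger_\beta$ projected on the initial πN waves. Put $C_{\beta\nu}=\mathcal LU_{\beta\nu}$. These three objects are purely kinematic. Equation (7) gives

$$w=\cos\delta'\,B\,\sin\delta+\sin\delta'\,\tilde B\,\cos\delta \tag{11}$$

and $t_{\gamma,\gamma\pi}=(1+it')(K_{\gamma,\gamma\pi}+iK_{\pi,\gamma\pi}t_{\gamma\pi})$. Using $t_{\gamma\pi}=K_{\gamma\pi}+i\tan\delta\;t_{\gamma\pi}$, we arrive at

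$$\boxed{\;t_{\gamma,\gamma\pi}=(1+it')\big[v_{\rm rad}+B\,(t_{\gamma\pi}-v)\big]+\big[t'_{\gamma\pi}-(1+it')\,v'\big]\cdot C+i\,t'\tilde B\,t_{\gamma\pi}\;} \tag{12}$$

where the dot is a sum over $\nu$ in each final wave. This amplitude has four properties.

1. **It is unitary at every $\omega$.** The vertices are Hermitian and time-reversal invariant, and no denominator vanishes for $\omega>0$. The $K$-matrices (10) are therefore real, and Eq. (2) holds.
2. **It is gauge invariant for both photons.** For the emitted photon this follows from Eq. (3). The incident photon enters only through $F$, $v$, $v_{\rm rad}$ and physical multipoles.
3. **It has no spurious poles.** All factors $\tan\delta$ and $1/\cos\delta$ have cancelled. The input is needed only at the physical energies $W$ and $W'$.
4. **It satisfies Low's theorem through order $\omega^0$.** On the auxiliary states $\mathcal S$ commutes with any function $f$ of the mass, so $[\mathcal S,VfU]=[\mathcal S,V]fU+Vf[\mathcal S,U]$. By Eq. (5) this is Eq. (10) up to $O(\omega)$, and Eq. (7) then yields Eq. (6). The energy at which $\delta_{33}=90^\circ$ is included by continuity, because of property 3.

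### C. Structure terms

Consider any other unitary amplitude with the same input that obeys Low's theorem. By Eq. (2), it differs from ours only by real terms $\delta a$ and $\delta w$ of order $\omega$. Conversely, any such terms may be added.

The MDM belongs to the M1 transition between two $3/2^+$ states. Its spin structure is $\mathsf M=\frac{2i}3\,\mathbf J\cdot(\mathbf n\times\boldsymbol\varepsilon)$, with $\mathbf J$ the spin-3/2 matrices. The $P_{33}$ structure terms of this type can be written as

$$\begin{aligned}\delta t_{\pi,\gamma\pi}&=e\,(W'-W)\,t'_{33}\,t_{33}\;c\;\mathsf M,\\ \delta t_{\gamma,\gamma\pi}&=e\,(W'-W)\,t'_{33}\,\mathsf M\,\big[c\,t^{33}_{\gamma\pi}+\tilde c\,\big].\end{aligned} \tag{13}$$

The functions $c(W',W)$ and $\tilde c(W',W)$ are real, with one $\tilde c$ for each incident multipole. The term $\tilde c$ is the Compton-like background γN → γΔ, which has no resonance in $W$.

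## V. RESULTS AND DISCUSSION FOR THE MAGNETIC DIPOLE MOMENT

### A. Relation at the pole

In Secs. V A and V B, $t$ and $\delta$ refer to the $P_{33}$ wave, and $t\simeq r/(W_p-W)$ near the pole. For a matrix $X$ between two spin-3/2 states we define the M1 projection

$$\langle X\rangle=\frac{3}{10\,ie}\,\mathrm{Tr}\,[X\,\mathbf J\cdot(\mathbf n\times\boldsymbol\varepsilon)],$$

so that $\langle e\mathsf M\rangle=1$. By Eq. (2), the function $h$ defined by

$$\langle t_{\pi,\gamma\pi}\rangle=(W'-W)\,t(W')\,t(W)\,h(W',W) \tag{14}$$

is real at physical energies.

The Appendix shows that

$$\langle\tilde B\rangle_{W'=W}=\mu_R-b(W),\qquad \mu_R=\frac{3e_\Delta}{2W},\qquad b=e_\pi b_\pi+e_N(b_1+b_2)+\kappa\,b_\kappa, \tag{15}$$

with

$$\begin{aligned}b_\pi&=\frac{(7E-2M)\,\varphi_\pi}{10WE_\pi},& b_1&=\frac{(5E_\pi-2E+2M)\,\varphi_N}{10WE},\\ b_2&=\frac{3\,(1+M\Theta/q)}{5(E+M)}-\frac{\varphi_N}{10E},& b_\kappa&=\frac1{10M}\Big[6-\frac{2E-M}{E}\varphi_N\Big].\end{aligned} \tag{16}$$

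Here $\Theta=\operatorname{artanh}(q/E)$, $\varphi_\pi=\varphi(q/E_\pi)$ and $\varphi_N=\varphi(q/E)$, where

$$\varphi(x)=\frac{3}{2x^3}\big[x-(1-x^2)\operatorname{artanh}x\big].$$

For the Δ⁺ the isospin weights are $e_\pi=\frac13$, $e_N=\frac23$ and $\kappa=(2\kappa_p+\kappa_n)/3$. For the Δ⁺⁺ they are $e_\pi=e_N=1$ and $\kappa=\kappa_p$. At threshold, $b$ reduces to the sum of the spin and orbital moments of a free πN pair.

We now need the analyticity on which the definition of resonance form factors rests [10–12]. We assume that $t_{\pi,\gamma\pi}$ can be continued in both energies to a neighbourhood of $W=W'=W_p$. Its only singularities there are the Δ poles, with factorized residues, and the poles for emission from the external lines. The moment $\mu_\Delta$ is that of the γΔΔ vertex in the double-pole term.

The πN triangle loop is compatible with this assumption. For a real photon its Feynman denominator depends on the energies only through $yW^2+(1-y)W'^2$, with $0\le y\le1$. It is thus regular when both energies are continued to the same sheet.

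After partial-wave projection, the external lines produce at most a simple pole at $W=W'$. Hence $(W-W')^2h$ is analytic near $(W_p,W_p)$. On the real axis $h$ is finite at $W=W'$, by Eqs. (13) and (18). By continuation it is also finite at the pole.

Near $W'=W_p$ we write $t_{\pi,\gamma\pi}\simeq t(W')\mathcal A$, where $\mathcal A$ is the amplitude for πN → Δγ. Its singularities at $k'=0$ are one-particle poles, so Low's theorem applies to it:

$$\mathcal A=\mathcal LV^\dagger+e\,(\mu_\Delta-\mu_R)\,\mathsf M\,V^\dagger+O(\omega).$$

The second term replaces the moment $\mu_R$, which is built into Eq. (3), by the true one. Equation (15) then gives $\langle\mathcal A\rangle\to\mu_\Delta-b(W_p)$ as $W\to W_p$. On the other hand, Eq. (14) gives $\langle\mathcal A\rangle=(W_p-W)\,t(W)\,h(W_p,W)$. Comparing the two,

$$\boxed{\;\mu_\Delta=b(W_p)+r\,h(W_p,W_p)\;} \tag{17}$$

The resonant M1 radiation therefore measures the difference between the moment of the Δ and that of its decay products. A cancellation between internal and external radiation has been discussed before [20]. Equations (16) and (17) give its exact size in this multipole.

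### B. The absorptive part

The Appendix shows that $\langle B\rangle(W',W)=-\langle\tilde B\rangle(W,W')$. Equations (11) and (13) then give

$$h=c+\frac{\cot\delta\;\langle\tilde B\rangle(W',W)-\cot\delta'\;\langle\tilde B\rangle(W,W')}{W'-W}\;\xrightarrow{W'\to W}\;c+(b-\mu_R)\frac{d\cot\delta}{dW}+\Lambda\cot\delta, \tag{18}$$

where $\Lambda=(\partial_{W'}-\partial_W)\langle\tilde B\rangle$ at $W'=W$. All logarithms cancel in $\Lambda$, and we find

$$\begin{aligned}2W^2\Lambda={}&e_\pi\Big[\frac{3E^2}{q^2}+\frac{4E+M}{E+M}\Big]+e_N\Big[\frac{3E_\pi(E_\pi+W)}{q^2}+1-\frac{3E_\pi}{E+M}\Big]\\&+\kappa\,\frac WM\Big[\frac{3EE_\pi}{q^2}-1\Big]-3e_\Delta\Big[\frac{3EE_\pi}{q^2}+\frac{E_\pi}{E+M}-1\Big].\end{aligned} \tag{19}$$

At the pole $\cot\delta=i$ and $d\cot\delta/dW=-1/r$. The function $b$ drops out of Eq. (17), leaving

$$\boxed{\;\mu_\Delta=\frac{3e_\Delta}{2W_p}+r\,\big[c(W_p,W_p)+i\Lambda(W_p)\big]\;} \tag{20}$$

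The quantities $W_p$ and $r$ are known from elastic scattering. The real and imaginary parts of the MDM thus follow from the single real function $c$ that enters the cross section.

The narrow-width limit $r\to\Gamma/2$ provides an independent check. In units of $e/2W$, the first two brackets of Eq. (19) then contribute $\Gamma/2W$ times their value to $\mathrm{Im}\,\mu_\Delta$. These contributions agree identically with the Feynman-parameter integrals for the pion and nucleon loops in Eqs. (25a) and (25c) of the second paper of Ref. [4]. For $W=1232$ MeV and $\Gamma=115$ MeV they equal 2.6 and 1.1, as quoted there.

The third bracket adds the anomalous moment of the nucleon. The fourth normalizes the vertex to the pole residue. In Ref. [4] the wave-function factor is kept in the propagators instead, so the absorptive moment quoted there is not the imaginary part of the pole moment.

We evaluate the closed expressions with $M=939$ MeV, $m_\pi=138$ MeV, $W_p=(1210-50i)$ MeV and $r=50\,e^{-i46^\circ}$ MeV [21]. For the Δ⁺ the four terms of Eq. (19) nearly cancel, and

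$$b(W_p)=(2.54+0.17i)\,\mu_N,\qquad \mu_{\Delta^+}=(2.34+0.19i)\,\mu_N+r\,c(W_p,W_p). \tag{21}$$

Since a $K$-matrix has no threshold branch point, $\mathcal N(W)\mathcal N(W')\,c$ is regular at the πN threshold. It is the natural function to expand in a fit. If only a constant is kept, $rc$ has the phase of $r/\mathcal N^2(W_p)$, which is $-10^\circ$. Then

$$\mathrm{Im}\,\mu_{\Delta^+}\approx0.19\,\mu_N-0.17\,(\mathrm{Re}\,\mu_{\Delta^+}-2.34\,\mu_N).$$

This last relation is only an estimate. A slope that changes $rc$ by $1\,\mu_N$ over 300 MeV would shift it by about $0.2\,\mu_N$.

### C. Separation from the background

The real part $a$ in Eq. (2) contains the unknown $\tilde c$, but the imaginary part does not. Take the M1 transition to the final $P_{33}$ wave, with the incident photon in the multipole $\nu=M_{1+}$ or $E_{1+}$. Only the intermediate waves $P_{33}$ and $P_{13}$ can contribute, so

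$$I_\nu\equiv\mathrm{Im}\big[e^{-i\delta'_{33}}\langle t_{\gamma,\gamma\pi}\rangle_\nu\big]=(W'-W)\,h\,\sin\delta'_{33}\sin\delta_{33}\;m_\nu^{3/2}+\langle w\rangle_{P_{13}\to P_{33}}\,m_\nu^{1/2}. \tag{22}$$

These are two equations for two unknowns, with the solution

$$h=\frac{1}{(W'-W)\sin\delta'_{33}\sin\delta_{33}}\;\frac{I_M\,m_E^{1/2}-I_E\,m_M^{1/2}}{m_M^{3/2}m_E^{1/2}-m_E^{3/2}m_M^{1/2}}. \tag{23}$$

The determinant is nonzero in the Δ region, where $E_{1+}/M_{1+}$ is a few percent for isospin 3/2 and of order one for isospin 1/2. Both charge channels are needed to project on the final isospin.

Equations (23) and (17) determine $\mu_{\Delta^+}$ from the partial waves of γp → γπN and the nonradiative input. They involve no model for the background and no expansion in $\omega$ or in the width.

### D. Circular beam asymmetry

The asymmetry $\Sigma_{\rm circ}=(d\sigma_+-d\sigma_-)/(d\sigma_++d\sigma_-)$ of the fivefold cross section was proposed in Ref. [3] and studied in Ref. [4]. We now show why it is suited to measure $c$.

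Let $X_\lambda$ be the nonradiative squared amplitude at beam helicity $\lambda$, summed over nucleon spins. Following Burnett and Kroll [22], the radiative one is the eikonal factor times $\mathcal LX_\lambda$, up to $O(1)$. The anomalous terms drop out because their spin matrix is anti-Hermitian. By parity, $X_+-X_-$ vanishes on $Q=0$, so Eq. (5) gives $\mathcal L(X_+-X_-)=O(\omega)$. Hence $\Sigma_{\rm circ}=O(\omega^2)$, and the structure terms enter its leading coefficient through interference with the eikonal amplitude.

The dependence on $c$ and $\tilde c$ is simple for γp → γπ⁰p when the nonradiative amplitude is approximated by its dominant $M_{1+}^{3/2}$ multipole. That amplitude is proportional to $e^{i\delta_{33}}(\mathbf S\cdot\hat{\mathbf q})(\mathbf S^\dagger\cdot\boldsymbol\epsilon_\lambda)$. Here $\mathbf S^\dagger$ is the spin $\frac12\to\frac32$ transition operator, $\hat{\mathbf q}$ the pion direction and $\boldsymbol\epsilon_\lambda$ the beam polarization. The eikonal factor is $e\,\boldsymbol\varepsilon\cdot\mathbf D/\omega$, with

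$$\mathbf D=\frac{\mathbf v}{1-\mathbf n\cdot\mathbf v}-\frac{\mathbf v'}{1-\mathbf n\cdot\mathbf v'},$$

where $\mathbf v$ and $\mathbf v'$ are the initial and final proton velocities.

Put $\Pi=(\mathbf S^\dagger\cdot\hat{\mathbf q})(\mathbf S\cdot\hat{\mathbf q})$ and $\rho_\lambda=(\mathbf S^\dagger\cdot\boldsymbol\epsilon_\lambda)(\mathbf S\cdot\boldsymbol\epsilon^*_\lambda)$. Then $\Pi$ is $\frac23$ times the projector on $|\mathbf J\cdot\hat{\mathbf q}|=\frac12$, and $\rho_+-\rho_-=\frac23\mathbf J\cdot\hat{\mathbf k}$. It follows that

$$\mathrm{Tr}[\Pi\rho_\lambda]=\tfrac19(5-3\cos^2\theta_\pi),\qquad \mathrm{Tr}[\Pi\,\mathbf J\,(\rho_+-\rho_-)]=\tfrac29\big(7\hat{\mathbf k}-6\cos\theta_\pi\,\hat{\mathbf q}\big). \tag{24}$$

The second trace is real, whereas $\mathsf M$ carries a factor $i$. The term $\tilde c$ in Eq. (13) has the same phase as the nonradiative amplitude and therefore cancels. The term $c$ carries an extra factor $t_{33}$, of which $\mathrm{Im}\,t_{33}=\sin^2\delta_{33}$ survives. Summing over $\boldsymbol\varepsilon$, its contribution is

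$$\delta\Sigma_{\rm circ}=\frac43\,\omega^2\,c\,\sin^2\!\delta_{33}\;\frac{(\mathbf n\times\mathbf D)\cdot(7\hat{\mathbf k}-6\cos\theta_\pi\,\hat{\mathbf q})}{|\mathbf n\times\mathbf D|^2\,(5-3\cos^2\theta_\pi)}+O(\omega^3). \tag{25}$$

At this order $\tilde c$ can enter only through the smaller multipoles. The expansion requires $\omega$ to be small compared with the width. At higher photon energies, Eqs. (12) and (13) should be used in full.

## VI. CONCLUSIONS AND OUTLOOK

We have constructed an amplitude for γp → γπ⁰p and γp → γπ⁺n that is elastically unitary at all photon energies, gauge invariant, and consistent with both orders of Low's theorem. Its nonradiative limit can be taken directly from a partial-wave analysis. The remaining freedom consists of real terms of order $\omega$.

One of these terms determines the complex MDM of the Δ through Eq. (20), which extends the one-loop absorptive parts to all orders in the strong interaction. Unitarity separates this term from the Compton-like background, and the circular asymmetry is directly sensitive to it.

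We have not fitted the data and do not quote a value of $\mu_{\Delta^+}$. A fit must truncate the set of structure terms and continue $c$ from the real axis to the pole, and both steps need error estimates. Isospin breaking and ππN intermediate states lie outside our treatment. The latter should be assessed before the data at the highest beam energies of Ref. [2] are used.

## APPENDIX: M1 PROJECTION OF THE RADIATIVE VERTEX

We calculate $\mathcal LV^\dagger$ for $V^\dagger\propto\bar\psi_\mu p_\pi^\mu u$ in the rest frame of the initial πN pair. We choose $\mathbf n=\hat{\mathbf z}$ and $\boldsymbol\varepsilon=\hat{\mathbf x}$. The pion has momentum $\mathbf q=q\hat{\mathbf q}$, with $\hat{\mathbf q}=(x,y,z)$.

The final particle $R$ moves along $-\hat{\mathbf z}$ with rapidity $\xi=\ln(W/W')$, and $\omega=We^{-\xi}\sinh\xi$. The boost to its rest frame sends $l_z$ to $l_z\cosh\xi+l^0\sinh\xi$. Apart from the factor $\sqrt{E+M}$, the upper component of the boosted nucleon spinor is

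$$Z=\cosh\tfrac\xi2-\zeta\sinh\tfrac\xi2\;\sigma_z\,\boldsymbol\sigma\cdot\hat{\mathbf q},\qquad\zeta=\frac q{E+M}.$$

We normalize the vertex at rest to $\mathbf S^\dagger\cdot\mathbf q$ and write $\mathcal LV^\dagger=e\,\mathbf S^\dagger\cdot\mathbf a$. With $\not\!\varepsilon\not\!k'=\omega(\alpha_x+i\Sigma_y)$, Eq. (3) gives five contributions to $\mathbf a$:

$$\begin{aligned}
\mathbf a_\pi&=e_\pi\Big[\frac{qx\,\{\mathbf q+\hat{\mathbf z}[(\cosh\xi-1)qz-E\sinh\xi]\}}{\omega(E_\pi-qz)}-\hat{\mathbf x}\Big]Z,\\
\mathbf a_1&=-\frac{e_N\,qx\,\tilde{\mathbf q}}{\omega(E+qz)}\,Z,\qquad
\mathbf a_2=-\frac{e_N\,\tilde{\mathbf q}}{2(E+qz)}\,Z_1,\qquad
\mathbf a_\kappa=-\frac{\kappa\,\tilde{\mathbf q}}{2M(E+qz)}\,Z\,i\boldsymbol\sigma\cdot\mathbf H,\\
\mathbf a_R&=\frac{e_\Delta}{W}\Big[\{(E_\pi-qz)\hat{\mathbf x}+e^\xi qx\,\hat{\mathbf z}\}Z+\tfrac12\tilde{\mathbf q}\,Z_1\Big].
\end{aligned}\tag{A1}$$

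The abbreviations are

$$\begin{aligned}\tilde{\mathbf q}&=\mathbf q+\hat{\mathbf z}[(\cosh\xi-1)qz+E_\pi\sinh\xi],\\ Z_1&=e^{\xi/2}(i\sigma_y-\zeta\sigma_x\,\boldsymbol\sigma\cdot\hat{\mathbf q}),\\ \mathbf H&=E\hat{\mathbf y}-q\,\hat{\mathbf x}\times\hat{\mathbf q}-(E-M)\,y\,\hat{\mathbf q}.\end{aligned}$$

For $\mathbf a_R$ we used $D_RV^\dagger=-(D_\pi+D_N)V^\dagger$. The eikonal term of $R$ vanishes in this frame.

The $P_{33}$ wave function is proportional to $\mathbf S\cdot\hat{\mathbf q}$. Restoring the normalization of the states, and denoting the angular average by a bar,

$$\langle\tilde B\rangle=\frac{\mathcal N(W)}{\mathcal N(W')}\,\beta,\qquad\beta=\frac9{10\,q}\,\overline{I},\qquad I=-i\,\mathrm{tr}\,(\mathbf a\cdot\mathbf Y), \tag{A2}$$

where $Y_i=(\mathbf S\cdot\hat{\mathbf q})J_yS_i^\dagger$. From $S_jS^\dagger_i=\delta_{ji}-\sigma_j\sigma_i/3$ one finds

$$\mathbf Y=-\tfrac{5i}6\,\hat{\mathbf y}\times\hat{\mathbf q}+\tfrac23\hat{\mathbf q}\,\sigma_y-\tfrac16\hat{\mathbf y}\,\boldsymbol\sigma\cdot\hat{\mathbf q}-\tfrac16\,y\,\boldsymbol\sigma .$$

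We take the traces, average over the azimuth, and set $s=(1-z^2)/2$. The term $-\hat{\mathbf x}Z$ in $\mathbf a_\pi$ averages to zero. Through first order in $\xi$,

$$\begin{aligned}
I_\pi&=-\frac{e_\pi\,qs}{W(E_\pi-qz)}\Big[(1+\xi)\frac{7E-2M}3-\xi qz\,\frac{14E+5M}{6(E+M)}\Big],\\
I_1&=-\frac{e_N\,qs}{W(E+qz)}\Big[(1+\xi)\frac{5E_\pi-2E+2M}3+\xi qz\Big(\frac56-\frac{3E_\pi}{2(E+M)}\Big)\Big],\\
I_2&=-\frac{e_N}{3(E+qz)}\Big[(1+\tfrac\xi2)\,q\,(2-s+2\zeta z)+\xi E_\pi\{2z-\zeta(1-3z^2)\}\Big],\\
I_\kappa&=-\frac{\kappa}{6M(E+qz)}\Big[2q\{2(E+qz)-(2E-M)s\}+\xi E_\pi\{4z(E+qz)+s\,(q-3(E-M)z)\}\\
&\qquad\qquad-\xi(E-M)\{2z(E+qz)+s\,(q-(E+M)z)\}\Big],\\
\overline{I_R}&=\frac{5e_\Delta q}{3W}\,(1+\tfrac\xi2).
\end{aligned}\tag{A3}$$

The remaining averages follow from

$$\overline{\frac{s}{E+qz}}=\frac{\varphi_N}{3E},\qquad\overline{\frac{zs}{E+qz}}=\frac{1-\varphi_N}{3q},\qquad\overline{\frac1{E+qz}}=\frac\Theta q,$$

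and their pion analogues. The result is

$$\beta=\mu_R-b+\xi g,\qquad g=\tfrac12\mu_R+e_\pi g_\pi+e_Ng_N+\kappa g_\kappa,$$

with $b$ as in Eq. (16) and

$$\begin{aligned}
g_\pi&=-b_\pi+\frac{(14E+5M)(\varphi_\pi-1)}{20W(E+M)},\\
g_N&=-b_1+\Big(5-\frac{9E_\pi}{E+M}\Big)\frac{\varphi_N-1}{20W}-\frac{b_2}2-\frac{3E_\pi[q(2M-E)+M(M-2E)\Theta]}{10q^3(E+M)},\\
g_\kappa&=-\frac1{20M}\Big[\frac{3E_\pi(\varphi_N-1)}{E+M}+\frac{(E_\pi-2E+M)\varphi_N}{E}+1\Big].
\end{aligned}\tag{A4}$$

This proves Eq. (15).

The adjoint of $\mathcal LV$ is $\mathcal LV^\dagger$ with $k'\to-k'$. Helicity amplitudes are unchanged by boosts along $\mathbf n$, so this adjoint is given by the same calculation with $W$ and $W'$ exchanged. Since $\mathsf M^\dagger=-\mathsf M$, we obtain $\langle B\rangle(W',W)=-\langle\tilde B\rangle(W,W')$.

Finally, Eq. (A2) gives

$$\Lambda=\frac1{\mathcal N^2}\frac{d}{dW}\big[\mathcal N^2(b-\mu_R)\big]-\frac{2g}W . \tag{A5}$$

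The derivatives needed are $dE/dW=E_\pi/W$, $dE_\pi/dW=E/W$, $d\Theta/dE=1/q$, and

$$\frac{d}{dE}\frac{q^3\varphi_N}{E}=\frac{d}{dE_\pi}\frac{q^3\varphi_\pi}{E_\pi}=3q .$$

The pion terms of Eq. (A5) give

$$\frac{3E(7E-2M)}{10W^2q^2}+\frac{14E+5M}{10W^2(E+M)},$$

which is the first term of Eq. (19). The term $b_1$, together with the first two terms of $g_N$, gives

$$\frac{E_\pi\varphi_N}{2WE(E+M)}+\frac1{2W^2}\Big[1+\frac{3E_\pi^2}{q^2}-\frac{3E_\pi}{E+M}\Big].$$

The term $b_2$, together with the last two terms of $g_N$, gives

$$\frac{3E_\pi}{2Wq^2}-\frac{E_\pi\varphi_N}{2WE(E+M)}.$$

The sum of these two expressions is the second term of Eq. (19). For the anomalous moment,

$$\frac{2M}{\mathcal N^2}\frac{d(\mathcal N^2b_\kappa)}{dW}=\frac1{5W}\Big[-6+\frac{(2E-M)\varphi_N}{E}+E_\pi\Big(\frac{12E+3M}{q^2}+\frac6{E+M}-\frac{(4E+M)\varphi_N}{E(E+M)}\Big)\Big].$$

Combining this with $g_\kappa$ removes $\varphi_N$ and leaves the third term. The contribution of $R$ is $-\mu_R\,d\ln\mathcal N^2/dW$, which is the fourth.
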